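# An elliptic shamrock theorem and a Regge symmetry for lozenge tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler counted the lozenge tilings of a hexagon with a shamrock removed from its centre. We show that their product formula persists when the three kinds of lozenges are weighted by the Jacobi theta functions $\theta_2,\theta_3,\theta_4$. We also encode an arbitrary position of the hole by a $3\times3$ magic square, and show that the normalized tiling count has the 72 Regge symmetries. A single product formula then holds whenever two rows or two columns of the square are equal or nearly equal.

## 1. Known results and what is new

A *shamrock* is a lattice triangle (the core) with three oppositely oriented triangles (the lobes) attached at its vertices. Ciucu and Krattenthaler [CK, Theorems 2.1 and 2.2] gave a product formula for the number of tilings of a hexagon with a central shamrock removed. This extended the case of a triangular hole [CEKZ] and implied their dual of MacMahon's theorem. The strongest later results that I know are these.

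* **Changing the hole.** Ciucu, Lai and Rohatgi [CLR] reduced a shamrock in any position to a triangle. Byun's flipping theorem [B] contains this result and the shuffling theorem of [LR2].
* **Weights.** Rosengren [Ro] treated a triangular hole, with one kind of lozenge weighted by $(q^t+q^{-t})/2$. He obtained a determinant in general and a product at the centre. Lai [L2] recently extended Byun's theorem to the weights $(Xq^t+Yq^{-t})/2$. He also outlined the resulting $q$-analogue of [CK], which was asked for in [L1, Problem 3].
* **Positions.** Unweighted product formulas were found separately for mirror-symmetric regions ([LR1], and independently by Ciucu), for certain nearly symmetric regions [BCL], and for a second special position [CF, Theorems 7 and 8]. Rosengren found one non-geometric symmetry between positions [Ro, Corollary 2.2].

All these weights are constant or trigonometric. Elliptic weights were introduced for paths by Schlosser [S], and for hexagons without holes by Borodin, Gorin and Rains [BGR].

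To my knowledge, the following results are new.

1. **An elliptic version of the Ciucu–Krattenthaler formula** (Theorem 3), for all side lengths and lobe sizes. It is new even for a triangular hole. Nome zero gives the Rosengren–Lai case, and constant weights give both theorems of [CK].
2. **A symmetry group of order 72** acting on the hexagon and the position of the hole (Theorem 2). The geometric symmetries and Rosengren's symmetry generate a subgroup of order 12. The central, mirror-symmetric and Ciucu–Fischer positions turn out to be equivalent, and the elliptic formula extends to six families of positions (Corollary 4).
3. **The flipping theorem for general elliptic weights** (Theorem 6). It reduces a shamrock in any position to a triangle (Theorem 1) and gives an exact elliptic form of the dual MacMahon theorem (Corollary 5).

The decomposition into sectors in Section 3 follows Byun, and the induction in Section 6 follows [CK]. The external tools used are Weierstrass's theta identity, the Lindström–Gessel–Viennot lemma and Kuo condensation.

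## 2. Statements

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\prod_{\rm cyc}$ runs over the three of them.

### 2.1 Weights

A *weight system* consists of functions $[\,\cdot\,],w_1,w_2,w_3:\mathbb Z\to\mathbb C$ with the following properties. The function $[\,\cdot\,]$ is odd, vanishes only at $0$, and has $[1]=1$. The $w_i$ never vanish. Finally,

$$[u+v]\prod_i w_i(t_i)=[u]\prod_i w_i(t_i+v)+[v]\prod_i w_i(t_i-u)\qquad\text{if } t_1+t_2+t_3=u-v. \tag{W}$$

Identity (W) is preserved by each of these operations:

* permuting the $w_i$;
* replacing every $w_i(t)$ by $w_i(-t)$;
* replacing $w_i(t)$ by $c_i\lambda_i^tw_i(t+n_i)$, where $c_i\ne0$, $\lambda_1\lambda_2\lambda_3=1$ and $n_1+n_2+n_3=0$.

The system is *even* if $w_i(-t)=w_i(t)$ and $w_i(0)=1$ for all $i$. In the following examples the parameters are generic.

**(a) Plain.** $[t]=t$ and $w_i=1$. This system is even.

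**(b) Trigonometric.** $[t]=(q^t-q^{-t})/(q-q^{-1})$, $w_1(t)=(Xq^t+Yq^{-t})/2$ and $w_2=w_3=1$. This is Lai's weight. The even case $X=Y=1$ is Rosengren's.

**(c) Elliptic.** $[t]=\theta_1(\eta t)/\theta_1(\eta)$ and $w_i(t)=\theta_1(\eta t+\alpha_i)$, where $\alpha_1+\alpha_2+\alpha_3=0$. This is the weight of [BGR] in a symmetric gauge. Here (W) is Weierstrass's identity

$$\theta_1(A\pm B)\theta_1(C\pm D)=\theta_1(A\pm D)\theta_1(C\pm B)+\theta_1(A\pm C)\theta_1(B\pm D),$$

where $\theta_1(A\pm B)=\theta_1(A+B)\theta_1(A-B)$. Take $A+B=\eta(u+v)$, and let $A-B$, $D+C$, $D-C$ equal $\eta t_i+\alpha_i$ for $i=1,2,3$.

**(d) Jacobi.**

$$[t]=\frac{\theta_1(\eta t)}{\theta_1(\eta)},\qquad w_1(t)=\frac{\theta_2(\eta t)}{\theta_2(0)},\qquad w_2(t)=\frac{\theta_3(\eta t)}{\theta_3(0)},\qquad w_3(t)=\frac{\theta_4(\eta t)}{\theta_4(0)}.$$

This is an even system with two free parameters, $\eta$ and the nome. To verify (W), take $\alpha=(\pi/2,-(\pi+\omega)/2,\omega/2)$ in (c), where $\pi,\omega$ are the quasi-periods. The functions $\theta_1(z+\alpha_i)$ are then proportional to $\theta_2(z)$, $e^{\mathrm iz}\theta_3(z)$, $e^{-\mathrm iz}\theta_4(z)$. Nome zero gives Rosengren's weight.

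For $\sigma\in\mathbb Z$, let $L_\sigma$ be the plane $x_1+x_2+x_3=\sigma$, triangulated by the lines $x_i\in\mathbb Z$. A *lozenge of type $i$* is a set

$$\{p\le x_j\le p+1,\quad r\le x_k\le r+1\},\qquad p,r\in\mathbb Z,$$

and its weight is $w_i(p-r)$. The weight of a tiling is the product of the weights of its lozenges. We write $Z(\Omega)$ for the total weight of the tilings of a region $\Omega$, and $M(\Omega)$ for their number.

### 2.2 Hyperfactorials

Call $F(n+1)F(n-1)/F(n)^2$ the *second quotient* of $F$ at $n$. Put $[n]!=[1]\cdots[n]$ and $H(n)=[0]!\cdots[n-1]!$, with $H(0)=1$. The second quotient of $H$ at $n\ge1$ is $[n]$.

Choose $G_i:\mathbb Z\to\mathbb C^*$ with second quotient $w_i$, and put $\bar G_i(t)=G_i(-t)$. For an even system we take $G_i(0)=G_i(1)=1$, so that $G_i(\pm n)=\prod_{l=1}^{n-1}w_i(l)^{n-l}$.

Several arguments in $H$ or $G_i$ denote a product, as in $H(x,y)=H(x)H(y)$. Define

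$$F\langle p,r\rangle_m=\frac{F(r+m)F(p)}{F(r)F(p+m)}.$$

Then $F\langle p,r\rangle_mF\langle r,r'\rangle_m=F\langle p,r'\rangle_m$. If $F$ has second quotient $f$ and $p\le r$, telescoping gives

$$F\langle p,r\rangle_m=\prod_{n=p}^{r-1}\ \prod_{l=n+1}^{n+m}f(l). \tag{1}$$

Similarly, the unique tiling of the parallelogram $\{p\le x_j\le p',\ r\le x_k\le r'\}$ has weight

$$G_i(p'-r,\ p-r')\big/G_i(p'-r',\ p-r). \tag{2}$$

### 2.3 Regions

A *magic square* is a matrix of nonnegative integers

$$Q=\begin{pmatrix}s_1&s_2&s_3\\ d_1&d_2&d_3\\ e_1&e_2&e_3\end{pmatrix}$$

whose rows and columns all have the same sum $J$. Let $a_1,a_2,a_3,m\ge0$ be integers, and put $a=a_1+a_2+a_3$ and $\mu=a+m$.

The region $R=R(Q;a_1,a_2,a_3,m)\subset L_{a-m}$ is the hexagon $\{-m-d_i\le x_i\le a+e_i\ \forall i\}$ with the following shamrock removed:

* the core $\{x_i\le a_i\ \forall i\}$, of side $m$;
* the three lobes $\{x_i\ge-m,\ x_j\ge a_j,\ x_k\ge a_k\}$, of sides $a_i$.

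Opposite sides of the hexagon have lengths $s_i+a$ and $s_i+m$. The number $d_i$ is the distance from lobe $i$ to the side facing it. Every tileable hexagon with a shamrock removed has this form; see [CLR, Section 2].

Call $Q$ *central* if $|d_i-e_i|\le1$ for all $i$. Up to congruence, central squares give exactly the regions of [CK]. Their Theorem 2.1 is the case $d=e$, and their Theorem 2.2 is the case $d\ne e$.

We also use the hexagon with a triangular hole,

$$T(Q,\mu)=\{-d_i\le x_i\le\mu+e_i\ \forall i\}\setminus\{x_i\ge0\ \forall i\}\ \subset L_\mu .$$

### 2.4 Results

Define

$$\Lambda=\prod_{\rm cyc}\frac{G_i(a_j,\,-a_k)}{G_i(a_j-a_k,\,0)},$$

$$E=\prod_{\rm cyc}H\langle d_i+a_i,\,e_i+a_j+a_k\rangle_m\ G_i\langle d_k+a_j,\,e_j+a_i+a_j\rangle_m\ \bar G_i\langle d_j+a_k,\,e_k+a_i+a_k\rangle_m,$$

$$S=\Lambda E\prod_i\frac{H(a_i)H(m)}{H(a_i+m)}.$$

**Theorem 1.** For every weight system and every magic square $Q$,
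$$Z(R)=S\cdot Z(T(Q,\mu)).$$

Next define

$$N=\prod_{\rm cyc}H(d_i,\ \mu+e_i,\ \mu+d_i+e_i)\ G_i(d_k,\ -d_j,\ \mu+e_j,\ -\mu-e_k,\ e_j-e_k,\ d_k-d_j)$$

and $\tau(Q;G_1,G_2,G_3)=N\cdot Z(T(Q,\mu))$. Here the weights are the second quotients of the $G_i$.

**Theorem 2 (Regge symmetry).** For every weight system the following hold.

1. $\tau$ is unchanged when the columns of $Q$ and the $G_i$ are permuted in the same way, with each $G_i$ replaced by $\bar G_i$ if the permutation is odd.
2. With $\delta=s_2-d_1$,
$$\tau(Q;G_1,G_2,G_3)=\tau\big(Q^{\mathsf T};\,G_1(t),\,G_2(t-\delta),\,G_3(t+\delta)\big).$$

In particular, for plain weights,
$$M(T(Q,\mu))\prod_iH(d_i,\ \mu+e_i,\ \mu+d_i+e_i)$$
is invariant under row permutations, column permutations and transposition of $Q$.

These are the 72 symmetries that Regge [Re] found for Clebsch–Gordan coefficients. For example, the rows $(2,5,2)$, $(4,3,2)$, $(3,1,5)$ with $\mu=1$ give $544$ tilings, and exchanging the last two rows gives $1360$ [Ro]. Exchanging the first and last rows changes the hexagon, and Theorem 2 gives $204$ tilings.

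For integers $n,c\ge0$ put

$$h(n)=\prod_{1\le l<n/2}\Big(\frac{[n-2l]}2\Big)^{l},\qquad K_c(n)=h\big(2\lfloor n/2\rfloor+c\big)\,h\big(2\lceil n/2\rceil+c\big).$$

For a triple $s$ with sum $J$ put

$$\Pi(s)=H(J+\mu)\,\frac{K_\mu(0)K_{2\mu}(J)}{K_\mu(J)}\ \prod_iH(s_i+\mu)\,\frac{K_0(s_i)K_\mu(J-s_i)}{K_\mu(s_i)}.$$

For central $Q$, set $\kappa=1$ if $d=e$. Otherwise exactly one index $i$ has $d_i=e_i$. In that case set $\kappa=w_i(d_i+\mu)$ if $J$ is even, and $\kappa=w_i(d_i)$ if $J$ is odd.

**Theorem 3 (elliptic shamrock theorem).** Let the weight system be even, for instance the Jacobi system, and let $Q$ be central. Then $\tau=\kappa\,\Pi(s)$, and hence

$$\boxed{\,Z\big(R(Q;a_1,a_2,a_3,m)\big)=\kappa\,\Pi(s)\,S/N.\,}$$

**Corollary 4.** Suppose two rows, or two columns, of $Q$ differ by at most $1$ in each entry. Let $s^*$ be the remaining row or column. Then, with plain hyperfactorials,

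$$M(R)=\Pi(s^*)\prod_{\rm cyc}\frac{H(a_i)H(m)}{H(a_i+m)}\cdot\frac{H\langle d_i+a_i,\ e_i+a_j+a_k\rangle_m}{H(d_i,\ \mu+e_i,\ \mu+d_i+e_i)}.$$

Moreover, there are integers $n_i$ with sum $0$, depending only on $Q$, with the following property. If any even system is shifted to $w_i(t+n_i)$ and $G_i(t+n_i)$, then $Z(R)=\kappa^*\,\Pi(s^*)\,S/N$, where $\kappa^*$ is $1$ or a single value of one $w_i$.

The position of [CF, Theorem 8] is $s=d$. The mirror-symmetric regions are the ones with two equal columns and two corresponding equal lobes.

Let $P(x,y,z)=H(x,y,z,x+y+z)/H(x+y,\,y+z,\,z+x)$ be MacMahon's product. Let $R^\circ$ and $E^\circ$ denote $R$ and $E$ with the lobes replaced by $(a,0,0)$.

**Corollary 5 (dual MacMahon theorem).** For every weight system and every $Q$,

$$Z(R)=P(a_1,a_2,m)\,P(a_1+a_2,a_3,m)\cdot\Lambda\,\frac{E}{E^\circ}\cdot Z(R^\circ).$$

Take the volume weights $w_i(t)=q^{t/6}$ and $[t]=(q^{t/2}-q^{-t/2})/(q^{1/2}-q^{-1/2})$, with $q>0$. If all entries of $Q$ equal $n$, then

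$$\lim_{n\to\infty}\frac{Z(R)}{Z(R^\circ)}=q^{(a_1-a_2)(a_2-a_3)(a_1-a_3)/12}\,P(a_1,a_2,m)\,P(a_1+a_2,a_3,m).$$

The case $q=1$, where $[t]=t$, is [CK, Theorem 1.1].

## 3. Elliptic flipping

Fix $m\ge0$ and write $\langle p,r\rangle$ for $\langle p,r\rangle_m$. In each of $L_m$ and $L_{-m}$, the three lines $x_i=0$ cut the plane into a central triangle of side $m$ and six *sectors*

$$U_i=\{x_i\le0,\ x_j\ge0,\ x_k\ge0\},\qquad V_i=\{x_i\ge0,\ x_j\le0,\ x_k\le0\}.$$

In $L_m$ the $V_i$ are pointed wedges and the $U_i$ are truncated wedges. In $L_{-m}$ the roles are reversed.

The sectors are separated by six rays. To each ray $\rho$ we attach functions $w_\rho$ and $G_\rho$:

| ray | separates | $w_\rho(t)$ | $G_\rho$ |
|---|---|---|---|
| $\rho_i^+=\{x_i=0,\ x_j\ge0\ge x_k\}$ | $V_j$ and $U_k$ | $w_i(t)$ | $G_i$ |
| $\rho_i^-=\{x_i=0,\ x_k\ge0\ge x_j\}$ | $V_k$ and $U_j$ | $w_i(-t)$ | $\bar G_i$ |

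The lines $x_i\in\mathbb Z$ cut $U_i$ and $V_i$ into *rows*. Number the rows of each sector, and the unit segments of each ray, by $0,1,2,\dots$ going outward. In both planes, the lozenge that crosses segment $n$ of $\rho$ has weight $w_\rho(2n+m+1)$.

A *notch* $(\rho;p,r)$ in a sector is the equilateral triangle in that sector whose base consists of the segments $p\le n<r$ of a bounding ray $\rho$.

In each sector $X$, choose an interval of rows $[p_X,r_X)$, possibly empty, and some notches within those rows. Assume that the notches do not overlap in either plane. The chosen rows, minus the notches, form regions $\Omega\subset L_m$ and $\Omega'\subset L_{-m}$. Put

$$F_X=\frac1{H\langle p_X,r_X\rangle}\prod_{\text{notches }(\rho;p,r)\text{ in }X}(HG_\rho)\langle p,r\rangle .$$

**Theorem 6.** For every weight system,
$$Z(\Omega)=Z(\Omega')\prod_i\frac{F_{U_i}}{F_{V_i}}.$$

For the systems (a) and (b) this gives the flipping formulas of [B] and [L2].

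*Proof.* We may assume $m\ge1$.

**Step 1: reduction to one sector.** Replace each notch by the unit notches along its base, which we call *dents*. The rest of the notch is then covered by forced lozenges, of type $i$ if the ray is $\rho_i^\pm$. Corresponding segments of that ray have the same value of $x_j-x_k$ in the two planes, so the forced lozenges have the same weights in both. By (1), $F_X$ is unchanged. Hence we may assume that all notches are dents.

Now classify tilings by the set of ray segments that their lozenges cross. A crossing lozenge has the same weight in both planes. It adds one dent to some $U_i$ and one to an adjacent $V_{i'}$, and the two new factors cancel in $\prod_i F_{U_i}/F_{V_i}$. So it suffices to treat a single sector with arbitrary dents.

If both ends of row $0$ are dented, the configuration cannot occur in the pointed sector. The truncated sector then has no tiling either, since $m$ triangles in its row $0$ have only $m-1$ available neighbours. We discard this case.

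The map $x\mapsto-x$ exchanges $U_i$ with $V_i$ and $L_m$ with $L_{-m}$. It replaces $w_i(t)$ by $w_i(-t)$ and preserves the functions $w_\rho$. Using this map and cyclic symmetry, we need only treat $U_1$. Its rays are $\rho=\rho_2^+$ and $\rho'=\rho_3^-$.

**Step 2: paths.** Work in $L_\sigma$ with $\sigma=\pm m$. For $y,z\ge0$ let

$$\Delta(y,z)=\{x_2\ge y,\ x_3\ge z,\ x_2+x_3\le y+z+1\}.$$

This triangle lies in row $y+z-m$ if $\sigma=m$, and in row $y+z$ if $\sigma=-m$. For $z\ge1$ let $\nabla(y,z)$ be its neighbour across the line $x_3=z$, which lies in the same row. These are all the unit triangles of $U_1$.

The triangle $\Delta(y,z)$ can be paired with $\nabla(y,z+1)$, $\nabla(y-1,z+1)$ or $\nabla(y,z)$. The respective weights are

$$w_1(y-z),\qquad w_2(y+2z+1-\sigma),\qquad c(y,z):=w_3(\sigma-1-2y-z).$$

In the first two cases, draw a step from $(y,z)$ to the label of its partner. Tilings then correspond to families of vertex-disjoint paths. The paths start at the points $(b,0)$ of the chosen rows that carry no dent on $\rho'$. They end at the dents $(0,n)$ on $\rho$. If the numbers of starting and ending points differ, both sides of the theorem vanish. Otherwise planarity forces the paths to join these points in order.

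Give a path the product of its step weights, divided by the product of $c$ over all its vertices. Let $W_\sigma(n,b)$ be the total weight of the paths from $(b,0)$ to $(0,n)$. The Lindström–Gessel–Viennot lemma gives

$$Z=\det\big(W_\sigma(n,b)\big)\cdot\prod c(y,z), \tag{3}$$

where the product is over all $\Delta(y,z)$ in the chosen rows except the dents on $\rho'$.

**Step 3: a single path.** This computation is a form of Schlosser's elliptic binomial coefficient [S]. Put

$$\tilde w_1(t)=w_1(b+t),\qquad \tilde w_2(t)=w_2(b+1-\sigma+t),\qquad \tilde w_3(t)=w_3(\sigma-1-2b+t).$$

The shifts sum to zero, so these functions satisfy (W). Let $Y(u,v)$ be the total weight of the paths from $(b,0)$ to $(b-u,u+v)$. Then $Y(0,0)=1/\tilde w_3(0)$, and otherwise

$$\tilde w_3(u-v)\,Y(u,v)=\tilde w_2(u+2v-1)\,Y(u-1,v)+\tilde w_1(1-2u-v)\,Y(u,v-1),$$

where $Y$ is zero if an argument is negative. The solution is

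$$Y(u,v)=\frac{[u+v]!}{[u]!\,[v]!}\cdot\frac{\prod_{l=u}^{u+v-1}\tilde w_1(-l)\ \prod_{l=v}^{u+v-1}\tilde w_2(l)}{\prod_{l=-v}^{u}\tilde w_3(l)}.$$

Indeed, after substitution and cancellation the recurrence becomes (W) with $(t_1,t_2,t_3)=(1-u-v,\ u+v-1,\ u-v)$.

Taking $u=b$ and $v=n-b$ gives, for $n\ge b$,

$$W_\sigma(n,b)=\frac{[n]!}{[b]!\,[n-b]!}\cdot\frac{\prod_{l=b-n+1}^{0}w_1(l)\ \prod_{l=n+1-\sigma}^{n+b-\sigma}w_2(l)}{\prod_{l=b+1-\sigma}^{n+b+1-\sigma}w_3(-l)},$$

and $W_\sigma(n,b)=0$ for $n<b$. Therefore

$$W_m(n+m,\,b+m)=W_{-m}(n,b)\,\frac{(HG_\rho)\langle n,n+1\rangle}{(HG_{\rho'})\langle b,b+1\rangle}. \tag{4}$$

**Step 4: comparison.** The product of $c$ over row $n$ is

$$\prod_{l=n+1}^{2n+m+1}w_3(-l)\ \text{ in }L_m,\qquad \prod_{l=n+m+1}^{2n+m+1}w_3(-l)\ \text{ in }L_{-m}.$$

A dent on $\rho'$ deletes the last factor from both. So row $n$ contributes $G_{\rho'}\langle n,n+1\rangle$ to the ratio of the two products in (3).

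By (4), the two determinants differ by a factor $(HG_\rho)\langle n,n+1\rangle$ for each dent on $\rho$, and by a factor $1/(HG_{\rho'})\langle n,n+1\rangle$ for each row without a dent on $\rho'$. The product of all these factors is $F_{U_1}$. ∎

In the applications below, the parts of a sector's rows that stick out of a hexagon are notches. Two such notches in one sector are separated by a side of the hexagon, of nonnegative length, so they do not overlap.

## 4. Proof of Theorem 1

Translate $R$ by $-(a_1,a_2,a_3)$ into $L_{-m}$. The weights become $w_i(t+a_j-a_k)$. Put $p_i=d_i+a_i$ and $r_i=e_i+a_j+a_k$.

The translated region is a region $\Omega'$ as in Theorem 6. It uses the rows $[a_i,p_i)$ of $U_i$ and the rows $[0,r_i)$ of $V_i$. On the ray between $U_i$ and $V_{i'}$ there is one notch. It lies over $[r_{i'},p_i)$ in $U_i$ if $r_{i'}\le p_i$, and over $[p_i,r_{i'})$ in $V_{i'}$ otherwise. It lies within the chosen rows because $r_{i'}\ge a_i$. In both cases it contributes $(HG_\rho)\langle r_{i'},p_i\rangle$.

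The $H$-factors in Theorem 6 multiply to

$$\prod_i\frac{H\langle r_i,p_i\rangle^2\,H\langle0,r_i\rangle}{H\langle a_i,p_i\rangle}=\prod_iH\langle0,a_i\rangle\,H\langle r_i,p_i\rangle .$$

Taking the shift of the weights into account, the rays $\rho_i^+$ and $\rho_i^-$ also contribute

$$G_i\langle e_j+a_i+a_j,\ d_k+a_j\rangle\qquad\text{and}\qquad\bar G_i\langle e_k+a_i+a_k,\ d_j+a_k\rangle .$$

Hence $Z(\Omega)=Z(R)\,E^{-1}\prod_iH\langle0,a_i\rangle$.

Now $\Omega\subset L_m$ is the hexagon $\{-p_i\le x_i\le m+r_i\}$ with the central triangle and the first $a_i$ rows of each $U_i$ removed. Inside the triangle $\{x_i\ge-a_i\ \forall i\}$, only the three parallelograms $\{-a_j\le x_j\le0,\ -a_k\le x_k\le0\}$ remain. Each sits in a $60^\circ$ corner of $\Omega$ with two full sides on the boundary, so its tiling is forced. By (2), their weights multiply to $\Lambda$.

Removing them and translating back by $(a_1,a_2,a_3)$ gives $T(Q,\mu)$ with the original weights. So $Z(\Omega)=\Lambda\,Z(T(Q,\mu))$. Since $H\langle0,a_i\rangle=H(a_i+m)/(H(a_i)H(m))$, the theorem follows. ∎

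## 5. Proof of Theorem 2

Part 1 follows by permuting the coordinates $x_i$, which preserves both $Z$ and $N$.

For part 2, the magic square relations give

$$\delta=s_2-d_1=d_3-e_2=e_1-s_3 .$$

Transposition changes the sign of $\delta$, so we may assume $\delta\ge0$. We apply Theorem 6 with $\delta$ in place of $m$.

Translate $T(Q,\mu)$ by $(0,-\mu-e_2,d_3)$ into $L_\delta$. The image lies in $U_2\cup V_3$. It uses the rows $[0,p)$ of $U_2$ and $[0,r)$ of $V_3$, where $p=\mu+d_2+e_2$ and $r=\mu+e_2+e_3$. Its notches are as follows.

| ray | $G_\rho(t)$ | notch |
|---|---|---|
| $\rho_1^-$ | $G_1(\mu+e_2+d_3-t)$ | $[e_2,\,e_2+\mu)$ in $U_2$ (the hole) |
| $\rho_1^-$ | $G_1(\mu+e_2+d_3-t)$ | $[r,p)$ in $U_2$ if $r\le p$, otherwise $[p,r)$ in $V_3$ |
| $\rho_3^+$ | $G_3(t-\mu-e_2)$ | $[\mu+s_3,\,p)$ in $U_2$ |
| $\rho_2^+$ | $G_2(t-d_3)$ | $[d_1,\,r)$ in $V_3$ |

In $L_{-\delta}$ the same data describe the hexagon

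$$-s_2\le x_1\le\mu+s_3,\qquad-\mu-d_2-d_3\le x_2\le0,\qquad0\le x_3\le\mu+e_2+e_3,$$

with the triangle $\{x_1\ge0,\ x_2\ge-\mu-d_3,\ x_3\ge e_2\}$ removed. Translating by $(0,\mu+d_3,-e_2)$ gives $T(Q^{\mathsf T},\mu)$, with weights $w_1(t)$, $w_2(t-\delta)$, $w_3(t+\delta)$.

Written out, the factor in Theorem 6 is

$$\frac{H(s_2,\ e_2,\ \mu+s_3,\ \mu+d_3,\ \mu+d_2+d_3,\ \mu+e_2+e_3)}{H(d_1,\ d_3,\ \mu+e_1,\ \mu+e_2,\ \mu+d_2+e_2,\ \mu+d_3+e_3)}\cdot\frac{G_1(e_2,\ \mu+d_3,\ d_3-e_3,\ e_2-d_2)}{G_1(d_3,\ \mu+e_2,\ e_2-e_3,\ d_3-d_2)}$$

$$\times\ \frac{G_2(\mu+e_3-\delta,\ s_2-d_3)}{G_2(\mu+e_3,\ d_1-d_3)}\cdot\frac{G_3(d_2+\delta,\ s_3-e_2)}{G_3(d_2,\ e_1-e_2)}.$$

Let $N'$ be $N$ evaluated at $Q^{\mathsf T}$ with the shifted $G_i$. The last two rows of $Q^{\mathsf T}$ are $(s_2,d_2,e_2)$ and $(s_3,d_3,e_3)$. The displayed factor is exactly $N'/N$: all other factors of $N'/N$ cancel, by the three expressions for $\delta$ and the relation $s_2+s_3=d_1+e_1$. This proves part 2.

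Finally, row permutations are column permutations conjugated by transposition. ∎

## 6. Proof of Theorem 3

By Theorem 1 it suffices to prove $\tau=\kappa\Pi$. We use induction on $J$. Since the $G_i$ are even, both sides are unchanged when the columns of $Q$ and the $w_i$ are permuted together.

We need two facts about $h$. First, (W) with $u=v=n$ and all $t_i=0$ gives $[2n]=2[n]\,w_1(n)w_2(n)w_3(n)$. Hence

$$h(2n)=H(n)\,G_1(n)\,G_2(n)\,G_3(n). \tag{5}$$

Second, $h(n+2)h(n-2)/h(n)^2=[n]/2$ for $n\ge2$. Hence, for $n\ge1$,

$$\frac{K_c(n+1)K_c(n-1)}{K_c(n)^2}=\begin{cases}[n+c]/2,&n\text{ even},\\ 1,&n\text{ odd}.\end{cases} \tag{6}$$

### 6.1 The case where some $s_i$ is zero

Assume $s_1=0$. Then

$$d_1=e_2+e_3,\quad e_1=d_2+d_3,\quad J=d_1+e_1,\quad s_3=d_2+e_2,\quad s_2=d_3+e_3 .$$

In a tiling of $T=T(Q,\mu)$, the lozenges of types 2 and 3 form chains crossing the lines $x_1\in\mathbb Z$. The side $x_1=\mu+e_1$ has length $0$, so every chain runs from the side $x_1=0$ of the hole to the side $x_1=-d_1$. Along a chain, $x_2$ and $x_3$ weakly increase. So all chains lie in the hexagon $T\cap U_1$.

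The rest of $T$ is therefore tiled by lozenges of type 1. In the coordinates $(x_2,x_3)$ it is

$$[-d_2,\mu+e_2]\times[-d_3,\mu+e_3]\ \setminus\ [0,\mu+e_2]\times[0,\mu+e_3].$$

By (2), its weight is

$$G_1(\mu+e_2+d_3,\ \mu+d_2+e_3)\big/G_1(d_3-d_2,\ \mu+e_2,\ \mu+e_3).$$

The hexagon $T\cap U_1$ consists of the rows $[0,d_1)$ with notches $(\rho_2^+;e_3,d_1)$ and $(\rho_3^-;e_2,d_1)$. In $L_{-\mu}$ these data give the parallelogram $[0,e_2]\times[0,e_3]$. So Theorem 6 yields

$$Z(T\cap U_1)=\frac{G_1(e_2,e_3)}{G_1(e_2-e_3)}\cdot\frac{(HG_2)\langle e_3,d_1\rangle_\mu\ (HG_3)\langle e_2,d_1\rangle_\mu}{H\langle0,d_1\rangle_\mu}.$$

Multiplying these two weights by $N$ gives

$$\begin{aligned}\tau={}&H(\mu,\ J+\mu,\ s_2+\mu,\ s_3+\mu)\ H(\mu+d_1,\ \mu+e_1,\ d_2,\ e_2,\ d_3,\ e_3)\\
&\times G_1(\mu+d_2+e_3,\ \mu+e_2+d_3,\ d_2,\ e_2,\ d_3,\ e_3)\\
&\times G_2(\mu+d_1,\ \mu+e_1,\ d_1-d_3,\ e_1-e_3,\ d_3,\ e_3)\\
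&\times G_3(\mu+d_1,\ \mu+e_1,\ d_2,\ e_2,\ d_1-d_2,\ e_1-e_2).\end{aligned}$$

On the other side, all factors $K_\mu$ in $\Pi$ cancel, leaving

$$\Pi=H(\mu,\ J+\mu,\ s_2+\mu,\ s_3+\mu)\,K_{2\mu}(J)\,K_0(s_3)\,K_0(s_2).$$

Since $Q$ is central, (5) shows that the last three factors equal the product of $HG_1G_2G_3$ over the six arguments $\mu+d_1,\ \mu+e_1,\ d_2,\ e_2,\ d_3,\ e_3$.

Put $f=e-d$ and $(\nu_1,\nu_2,\nu_3)=(\mu+d_1,d_2,d_3)$. Comparing the two expressions gives

$$\frac\tau\Pi=\prod_{\rm cyc}\frac{G_i(\nu_i-f_j)\,G_i(\nu_i-f_k)}{G_i(\nu_i)\,G_i(\nu_i-f_j-f_k)}.$$

The $i$-th factor is $1$ if $f_jf_k=0$. Otherwise $f_i=0$ and $f_j=-f_k=\pm1$, and the factor is $w_i(\nu_i)$. Since $J=d_1+e_1$ is even exactly when $f_1=0$, the product equals $\kappa$.

### 6.2 A bilinear recurrence

Now let all $s_i\ge1$. Then $d_i+e_i=s_j+s_k\ge2$, so all $d_i,e_i\ge1$. After permuting columns we may assume

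$$e-d=(0,-g,g),\qquad g\in\{0,1\}.$$

We use Kuo condensation [K] in its weighted form, applied to the dual graph of $T$. Suppose the unit triangles $\xi_1,\dots,\xi_4$ lie in this cyclic order along the outer boundary and alternate in orientation. Then

$$Z(T)\,Z(T-\xi_1\xi_2\xi_3\xi_4)=Z(T-\xi_1\xi_2)\,Z(T-\xi_3\xi_4)+Z(T-\xi_1\xi_4)\,Z(T-\xi_2\xi_3).$$

All six sides of the hexagon have positive length. Let $A,B,C,D$ be the consecutive sides

$$x_1=\mu+e_1,\qquad x_2=-d_2,\qquad x_3=\mu+e_3,\qquad x_1=-d_1 .$$

The unit strip along a side of length $\ell$ avoids the hole and has $2\ell+1$ triangles. Number them $0,\dots,2\ell$ in the direction $A\to B\to C\to D$. Let $\xi_1,\dots,\xi_4$ be the triangles numbered $0$ in the four strips. They have edges on four consecutive sides of the hexagon, so they satisfy Kuo's hypothesis.

Removing triangle $0$ of a strip forces the lozenges $(1,2),\dots,(2\ell-1,2\ell)$. Triangles $2\ell-1$ and $2\ell$ are triangles $0$ and $1$ of the next strip. So if triangle $0$ of the next strip is also removed, the last forced lozenge is omitted. These corner lozenges have weights

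$$c_{AB}=w_3(\mu+e_1+d_2-1),\quad c_{BC}=w_1(\mu+d_2+e_3-1),\quad c_{CD}=w_2(\mu+e_3+d_1-1).$$

Let subscripts on $Z$, $N$, $\tau$, $\Pi$, $\kappa$ indicate which strips are deleted. Cancelling the forced lozenges in Kuo's identity gives

$$Z\,Z_{ABCD}=c_{BC}\,Z_{AB}Z_{CD}+c_{AB}\,c_{CD}\,Z_{AD}Z_{BC}.$$

Deleting $A,B,C,D$ lowers $e_1,d_2,e_3,d_1$ respectively by one. The five new magic squares are central and have smaller line sum:

| deleted | first row | $e-d$ |
|---|---|---|
| $AB$ | $(s_1,\ s_2,\ s_3-1)$ | $(-1,\ 1-g,\ g)$ |
| $CD$ | $(s_1,\ s_2-1,\ s_3)$ | $(1,\ -g,\ g-1)$ |
| $AD$ | $(s_1+1,\ s_2-1,\ s_3-1)$ | $(0,\ -g,\ g)$ |
| $BC$ | $(s_1-1,\ s_2,\ s_3)$ | $(0,\ 1-g,\ g-1)$ |
| $ABCD$ | $(s_1,\ s_2-1,\ s_3-1)$ | $(0,\ 1-g,\ g-1)$ |

Only three factors of $N$ involve two of $e_1,d_2,e_3,d_1$, namely $H(\mu+d_1+e_1)$, $G_2(e_3-e_1)$ and $G_3(d_2-d_1)$. Every other factor contributes equally to the three terms. Put $u=\mu+2d_1-1$. Taking second quotients of these three factors, we obtain

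$$w_2(e_3-e_1)\,w_3(d_2-d_1)\ \tau\,\tau_{ABCD}=[u]\,c_{BC}\ \tau_{AB}\tau_{CD}+c_{AB}\,c_{CD}\ \tau_{AD}\tau_{BC}. \tag{7}$$

Equation (7) has the shape of the bilinear equations for the elliptic Painlevé equation [ORG]. That analogy suggested the Jacobi weights, but the proof does not use it.

### 6.3 The product satisfies the recurrence

By induction, $\tau=\kappa\Pi\ne0$ for the five smaller squares. So it remains to show that $\kappa\Pi$ satisfies (7).

Let $(\varepsilon,\varepsilon')=(\mu,0)$ if $J$ is even and $(0,\mu)$ if $J$ is odd. Note that $J=s_1+2d_1$ has the parity of $s_1$. Put

$$v=s_1+\varepsilon'=d_2+d_3-d_1+\varepsilon',\qquad\text{so that}\qquad u+v=J-1+\mu+\varepsilon'.$$

By (6):

* $H(n+\mu)K_{2\mu}(n)/K_\mu(n)$ has second quotient $[u+v]$ at $n=J-1$;
* $H(n+\mu)K_0(n)/K_\mu(n)$ has second quotient $[v]$ at $n=s_1$;
* $K_\mu(n)$ has second quotient $1$ at the odd number $n=J-s_1-1$.

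By the table, all other factors cancel in the following ratios, so

$$\frac{\Pi_{AB}\Pi_{CD}}{\Pi\,\Pi_{ABCD}}=\frac1{[u+v]},\qquad\frac{\Pi_{AD}\Pi_{BC}}{\Pi\,\Pi_{ABCD}}=\frac{[v]}{[u+v]}.$$

For both values of $g$, the table also gives

$$\kappa\,\kappa_{ABCD}=w_1(d_1-1+g+\varepsilon),\qquad \kappa_{AD}\kappa_{BC}=w_1(d_1-g+\varepsilon'),$$

$$\kappa_{AB}\kappa_{CD}=w_2(e_2+\varepsilon')\,w_3(d_3+\varepsilon').$$

Using $e_1=d_1$ and evenness, equation (7) for $\kappa\Pi$ becomes

$$\begin{aligned}&[u+v]\ w_1(d_1-1+g+\varepsilon)\,w_2(d_1-e_3)\,w_3(d_1-d_2)\\
&\quad=[u]\ w_1(\mu+d_2+e_3-1)\,w_2(e_2+\varepsilon')\,w_3(d_3+\varepsilon')\\
&\qquad+[v]\ w_1(g-d_1-\varepsilon')\,w_2(1-\mu-d_1-e_3)\,w_3(1-\mu-d_1-d_2).\end{aligned}$$

This is (W) with

$$(t_1,t_2,t_3)=(d_1-1+g+\varepsilon,\ \ d_1-e_3,\ \ d_1-d_2).$$

The condition in (W) holds, because $t_1+t_2+t_3=3d_1-d_2-d_3-1+\varepsilon=u-v$. ∎

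## 7. Proofs of the corollaries

*Proof of Corollary 4.* The square $Q$ is obtained by transpositions and column permutations from a central square with first row $s^*$. Start from an even system on that central square, where $\tau=\kappa\Pi(s^*)$ by Theorem 3.

Each move in Theorem 2 preserves $\tau$. It permutes, reflects or shifts the $G_i$, with shifts summing to zero. The reflection of a shifted even function is again a shift of that function. So the system obtained on $Q$ is a permuted and shifted copy of the initial one. The permutation can be absorbed in the choice of the initial even system.

Theorem 1 now gives the weighted statement. For plain weights the shifts have no effect and $\kappa=1$. ∎

*Proof of Corollary 5.* Apply Theorem 1 to $R$ and to $R^\circ$. Both reduce to the same region $T(Q,\mu)$, and $\Lambda=1$ for $R^\circ$. The first formula then follows from

$$\frac{H(a+m)}{H(a)H(m)}\prod_i\frac{H(a_i)H(m)}{H(a_i+m)}=P(a_1,a_2,m)\,P(a_1+a_2,a_3,m).$$

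For the limit, use (1). Counted with sign, $F\langle p,r\rangle_m$ has $m(r-p)$ factors, and their arguments have mean $(p+r+m)/2$.

The $H$-part of $E$ therefore has $ma$ factors with mean argument $n+(a+m)/2$, however $a$ is split into lobes. For each fixed $c$ we have $[n+c]/[n]\to\max(q,q^{-1})^{c/2}$. So the $H$-parts of $E$ and $E^\circ$ have ratio tending to $1$.

The $G$-part of $E$ is $q^{m\sum_{\rm cyc}a_i(a_j-a_k)/6}=1$, and likewise for $E^\circ$. Finally,

$$\Lambda=q^{\sum_{\rm cyc}a_ja_k(a_j-a_k)/12}=q^{(a_1-a_2)(a_2-a_3)(a_1-a_3)/12}.\qquad∎$$

## References

[B] S. H. Byun, *Lozenge tilings of hexagons with holes on three crossing lines*, arXiv:2008.00591.

[BCL] S. H. Byun, M. Ciucu, Y.-L. Lee, *Propp's benzels and Lai's nearly symmetric hexagons with holes*, arXiv:2406.18419.

[BGR] A. Borodin, V. Gorin, E. M. Rains, *q-Distributions on boxed plane partitions*, arXiv:0905.0679.

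[CEKZ] M. Ciucu, T. Eisenkölbl, C. Krattenthaler, D. Zare, *Enumeration of lozenge tilings of hexagons with a central triangular hole*, J. Combin. Theory Ser. A 95 (2001), 251–334.

[CF] M. Ciucu, I. Fischer, *Lozenge tilings of hexagons with removed core and satellites*, arXiv:1910.11004.

[CK] M. Ciucu, C. Krattenthaler, *A dual of MacMahon's theorem on plane partitions*, arXiv:1210.5506.

[CLR] M. Ciucu, T. Lai, R. Rohatgi, *Tilings of hexagons with a removed triad of bowties*, arXiv:1909.04070.

[K] E. H. Kuo, *Applications of graphical condensation for enumerating matchings and tilings*, Theoret. Comput. Sci. 319 (2004), 29–57.

[L1] T. Lai, *Problems in the enumeration of tilings*, arXiv:2109.01466.

[L2] T. Lai, *Snowflake q-flipping*, arXiv:2611.11406.

[LR1] T. Lai, R. Rohatgi, *Enumeration of lozenge tilings of a hexagon with a shamrock missing on the symmetry axis*, arXiv:1711.02818.

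[LR2] T. Lai, R. Rohatgi, *A shuffling theorem for lozenge tilings of doubly-dented hexagons*, arXiv:1905.08311.

[ORG] Y. Ohta, A. Ramani, B. Grammaticos, *An affine Weyl group approach to the eight-parameter discrete Painlevé equation*, J. Phys. A 34 (2001).

[Re] T. Regge, *Symmetry properties of Clebsch–Gordon's coefficients*, Nuovo Cimento 10 (1958), 544–545.

[Ro] H. Rosengren, *Selberg integrals, Askey–Wilson polynomials and lozenge tilings of a hexagon with a triangular hole*, arXiv:1503.00971.

[S] M. Schlosser, *Elliptic enumeration of nonintersecting lattice paths*, J. Combin. Theory Ser. A 114 (2007), 505–521.
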